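\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ow}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}

\title{On Ingleton Violations in Finite $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite group with four subgroups determines the entropy vector of four random variables, and for abelian groups this vector obeys the Ingleton inequality. Mao, Thill and Hassibi showed that the inequality fails in $PGL(2,q)$ for $q\geq5$, and solvable and supersolvable violations have been found since. Whether it can fail in a nilpotent group, or in a group of odd order, has remained open. In this paper we show that for every prime $p$ it fails in a finite $p$-group, which answers both questions. The construction turns any three sufficiently large subgroups with the triple product property into an Ingleton violation. It is explicit, it gives groups of derived length at most $3$, and for $p=2$ it gives an example of order $2^{38}$. We then study how far from abelian such a $p$-group must be. We construct violations of nilpotency class at most $3p-1$, and we prove that there are none of class at most $p$, which extends a theorem of Paajanen beyond the range of the Lazard correspondence. The least class of a violating $p$-group therefore lies strictly between $p$ and $3p$. We also show that the factorization pattern of the $PGL(2,q)$ family cannot produce a violation in any nilpotent group.
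\end{abstract}

\section{Introduction}
\label{section:intro}

Let $X_1,\dots,X_n$ be jointly distributed discrete random variables, and for each nonempty $\alpha\subseteq\{1,\dots,n\}$ let $h_\alpha=H(X_i:i\in\alpha)$. The tuple $(h_\alpha)$ is their \emph{entropy vector}. The closure $\overline{\Gamma_n^*}$ of the set of all entropy vectors is a convex cone, which governs the rates achievable by network coding and is unknown for $n\geq4$. One way to produce points of this cone is through finite groups. This paper concerns the points that come from nilpotent groups.

\subsection{Groups and Entropy}

Let $G_1,\dots,G_n$ be subgroups of a finite group $G$, and put $G_\alpha=\bigcap_{i\in\alpha}G_i$. If $g$ is uniform on $G$, then the cosets $X_i=gG_i$ have joint entropies $h_\alpha=\log|G:G_\alpha|$. Chan and Yeung \cite{CY} proved that these \emph{group characterizable vectors} generate $\overline{\Gamma_n^*}$ as a closed convex cone. Their proof uses large symmetric groups, so it is natural to ask what can be obtained from groups with a simpler structure.

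\subsection{The Ingleton Inequality}

For $n=4$ the basic test is the inequality of Ingleton \cite{Ingleton}, which holds for ranks of vector subspaces but not for all entropy vectors. For subgroups it reads
\begin{equation}\label{eq:Ingleton}
|G_1||G_2||G_{34}||G_{123}||G_{124}|\geq|G_{12}||G_{13}||G_{14}||G_{23}||G_{24}|.
\end{equation}
Following \cite{MTH}, the \emph{Ingleton ratio} $r(\tau)$ of $\tau=(G_1,G_2,G_3,G_4)$ is the right-hand side of \eqref{eq:Ingleton} divided by the left-hand side. We say that $G$ \emph{violates Ingleton} if $r(\tau)>1$ for some $\tau$, and that it \emph{satisfies Ingleton} otherwise. Abelian groups satisfy Ingleton \cite{Chan}. A violating group thus yields entropy vectors that no linear or abelian network code can produce.

\subsection{Discussion}

Mao, Thill and Hassibi \cite{MTH} found that $S_5$ is the smallest group violating Ingleton, and placed it in the family $PGL(2,q)$, $q\geq5$. Boston and Nan \cite{BN} found solvable violations, and Craven \cite{Craven} found supersolvable ones. In the hierarchy
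\[ \text{abelian}\ \subset\ \text{nilpotent}\ \subset\ \text{supersolvable}\ \subset\ \text{solvable} \]
only the nilpotent groups were left undecided, and the evidence pointed towards the inequality being true for them. A proof was announced in \cite{SO}, but it has a gap (see \cite{Paajanen,Craven}). Paajanen \cite{Paajanen} proved \eqref{eq:Ingleton} for $p$-groups of nilpotency class less than $p$, and expected it to hold for all nilpotent groups. Craven \cite{Craven} proved it for metacyclic groups. His computer search found no nilpotent violation of order less than $1024$ and no violation of odd order up to $2000$. This leaves the following questions, of which the first two are raised in \cite{Craven}.
\begin{enumerate}
\item Can a nilpotent group violate Ingleton?
\item Can a group of odd order violate Ingleton?
\item If a $p$-group can, how large must its nilpotency class be?
\end{enumerate}
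We answer the first two questions affirmatively, and the third up to a factor of $3$.

\begin{theorem}\label{thm:main}
Let $p$ be any prime.
\begin{enumerate}
\item For every $m\geq3$ there is a finite $p$-group of derived length at most $3$ and nilpotency class at most $mp-1$ that has four subgroups with Ingleton ratio $p^{m-2}$.
\item Every finite $p$-group of class at most $p$ satisfies Ingleton.
\end{enumerate}
In particular, the least class $c(p)$ of a $p$-group violating Ingleton exists and satisfies
\[ p<c(p)<3p. \]
\end{theorem}

The Ingleton ratio in a nilpotent group is the product of the ratios in its Sylow subgroups. So part 2) has the following consequence, in which the case of class $2$ was previously known for odd order \cite{Paajanen}.

\begin{corollary}
A finite nilpotent group satisfies Ingleton if its class is at most the smallest prime dividing its order. In particular, all finite groups of class $2$ satisfy Ingleton.
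\end{corollary}

Our construction starts from the triple product property, which Cohn and Umans \cite{CU} introduced in order to study matrix multiplication. They already used conjugate complements in wreath products, and anisotropic forms, to obtain this property, and we borrow both devices. The passage from triple products to the Ingleton inequality appears to be new. The proof of part 2) starts from the Lazard correspondence, as \cite{Paajanen} does, but needs in addition a twist by the Frobenius map and a dimension count over $\overline{\f}_p$.

Section~\ref{section:notation} fixes notation. Section~\ref{section:conditions} gives conditions under which a nilpotent group satisfies Ingleton, and shows why the pattern of \cite{MTH} has to be abandoned. Section~\ref{section:wreath} constructs violating $p$-groups for all $p$, and can be read independently of the other sections. Section~\ref{section:class} lowers their class and proves part 1) of Theorem~\ref{thm:main}, and Section~\ref{section:classp} proves part 2). Section~\ref{section:conclusion} lists what remains open.

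\section{Notation}
\label{section:notation}

All actions are on the left. We use the following notation.
\begin{description}[\IEEEsetlabelwidth{$\z_{(p)}$, $\z_p$, $\mathbb{Q}_p$}\IEEEusemathlabelsep]
\item[$HK$] the set $\{hk:h\in H,k\in K\}$. For subgroups, $|HK|=|H||K|/|H\cap K|$.
\item[$Z(G)$] the center of $G$.
\item[$\gamma_j(G)$] the lower central series, with $\gamma_1(G)=G$. The class of $G$ is at most $c$ iff $\gamma_{c+1}(G)=1$.
\item[$V\rtimes P$] for a $P$-module $V$, the pairs $(x,g)$ with $(x,g)(y,h)=(x+gy,gh)$. We regard $V$ and $P$ as subgroups.
\item[$\f_q$] the field of $q$ elements.
\item[$\f_p^T$] the functions $T\to\f_p$. The indicator function of $t\in T$ is $\delta_t$.
\item[$\z_{(p)}$, $\z_p$, $\mathbb{Q}_p$] the rationals with denominator prime to $p$, the $p$-adic integers, and the $p$-adic numbers.
\end{description}

\section{Ingleton Violation in Nilpotent Groups: Some Conditions}
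\label{section:conditions}

Each of the following conditions guarantees \eqref{eq:Ingleton}.

\begin{condition}\label{cond:fact}
$G$ is nilpotent, $G_3=G_{13}G_{23}$ and $G_4=G_{14}G_{24}$.
\end{condition}
\begin{condition}\label{cond:class}
$G$ is a $p$-group of class at most $p$.
\end{condition}

We prove the first here and the second in Section~\ref{section:classp}. Both proofs begin by factoring out a central subgroup. Put $A=G_{13}$, $B=G_{23}$, $C=G_{14}$ and $D=G_{24}$. The product formula gives
\begin{equation}\label{eq:ratio}
r(\tau)=\frac{|G_3G_4|\,|AB|\,|CD|}{|G_1G_2|\,|G_3|\,|G_4|}.
\end{equation}

\begin{lemma}\label{lem:central}
Let $Z\leq Z(G)$ have prime order $p$, and let $\overline\tau$ be the image of $\tau$ in $G/Z$. Then $r(\tau)\leq r(\overline\tau)$, unless $Z$ is contained in $G_3G_4$ and in none of $G_1G_2$, $G_3$, $G_4$.
\end{lemma}
\begin{IEEEproof}
For $X\subseteq G$ let $\overline X$ be its image in $G/Z$, and let $\epsilon(X)$ be $1$ if $Z\subseteq X$ and $0$ otherwise. We claim that
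\[ |HK|=p^{\epsilon(HK)}\,|\overline H\,\overline K| \]
for all subgroups $H,K$. If $1\neq z=hk\in Z$, then $zh'k'=h'hkk'$ for all $h'\in H$ and $k'\in K$, so $HK$ is a union of cosets of $Z$. If $Z\cap HK=1$, then $HK$ maps injectively to $G/Z$, since $zh'k'=h''k''$ with $z\in Z$ implies $z=h'^{-1}h''k''k'^{-1}\in HK$. This proves the claim.

Apply it to the six factors of \eqref{eq:ratio}. As $\overline A\leq\overline G_1\cap\overline G_3$, and similarly for $B,C,D$, we obtain $r(\tau)\leq p^{\Delta}r(\overline\tau)$, where
\[ \Delta=\epsilon(G_3G_4)+\epsilon(AB)+\epsilon(CD)-\epsilon(G_1G_2)-\epsilon(G_3)-\epsilon(G_4). \]
Note that $AB\subseteq G_3\cap G_1G_2$ and $CD\subseteq G_4\cap G_1G_2$. If $\epsilon(G_1G_2)=1$, it follows that $\Delta\leq0$. Otherwise $\Delta=\epsilon(G_3G_4)-\epsilon(G_3)-\epsilon(G_4)$, which is positive only in the excluded case.
\end{IEEEproof}

Lemma~\ref{lem:central} is a quantitative form, for central subgroups, of a reduction of Craven \cite[Sec.~3]{Craven}, who also isolated the exceptional case.

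\begin{IEEEproof}[Proof of Condition~\ref{cond:fact}]
We use induction on $|G|$, the trivial group being clear. Choose $Z\leq Z(G)$ of prime order. Since $G_3=AB$ and $G_4=CD=DC$, any $z\in Z\cap G_3G_4$ has the form $z=abdc$ with $a\in A$, $b\in B$, $d\in D$, $c\in C$. Then
\[ z=czc^{-1}=(ca)(bd)\in G_1G_2. \]
So the exceptional case of Lemma~\ref{lem:central} does not occur. The quadruple $\overline\tau$ again satisfies Condition~\ref{cond:fact}, and hence $r(\tau)\leq r(\overline\tau)\leq1$.
\end{IEEEproof}

The two factorizations in Condition~\ref{cond:fact} hold in the $PGL(2,q)$ family of \cite{MTH} and in all its generalizations by group actions in \cite[Sec.~VII]{MTH}. No nilpotent violation can follow that pattern. In the construction below, $G_3$ and $G_4$ are much larger than $G_{13}G_{23}$ and $G_{14}G_{24}$.

\section{Explicit Violation Construction with Wreath Products}
\label{section:wreath}

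\subsection{Two Conjugate Complements}

The subgroups $G_3$ and $G_4$ enter \eqref{eq:Ingleton} only through their intersections with other subgroups. We may therefore let them be large, provided that $G_{34}$ stays small.

Let a finite group $P$ act on a finite abelian group $V$, and fix $v\in V$. For $H\leq P$, let $V_H$ be the subgroup generated by $\{hv-v:h\in H\}$. It is $H$-invariant.

\begin{lemma}\label{lem:double}
Let $E$ be the stabilizer of $v$, and let $A,C\leq P$. Suppose that $A,C,E$ have trivial pairwise intersections and that $V_A\cap V_C=0$. Then the subgroups
\[ G_1=P,\qquad G_2=\{(v-gv,g):g\in P\},\qquad G_3=V_A\rtimes A,\qquad G_4=V_C\rtimes C \]
of $G=V_P\rtimes P$ have Ingleton ratio
\begin{equation}\label{eq:double}
r=\frac{|A|^2|C|^2|E|}{|P|^2}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
$G_2$ is the conjugate of $P$ by $v$ in $V\rtimes P$, so $|G_1|=|G_2|=|P|$. From the definitions,
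\[ G_{12}=E,\qquad G_{13}=A,\qquad G_{14}=C, \]
\[ G_{23}=\{(v-av,a):a\in A\},\qquad G_{24}=\{(v-cv,c):c\in C\}. \]
Moreover $G_{123}=E\cap A$, $G_{124}=E\cap C$ and $G_{34}=(V_A\cap V_C)\rtimes(A\cap C)$ are all trivial.
\end{IEEEproof}

It is convenient to obtain $V$ from a space of functions.

\begin{lemma}\label{lem:functions}
Let $P$ act transitively on a set $\Omega$, and let $E$ be the stabilizer of $\omega_0\in\Omega$. Let $A,C\leq P$ be such that $A,C,E$ have trivial pairwise intersections. Let $\F\subseteq\f_p^\Omega$ be a $P$-invariant subspace that contains the constants, separates points, and has the following property:
\begin{itemize}
\item[$(*)$] for each $f\in\F$ there is an $f'\in\F$ such that $f'$ vanishes on $C\omega_0$ and $f-f'$ is constant on $A\omega_0$.
\end{itemize}
Then Lemma~\ref{lem:double} applies to the dual space $V=\F^*$ and the evaluation $v$ at $\omega_0$. Furthermore $\dim V_P=\dim\F-1$.
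\end{lemma}
\begin{IEEEproof}
The vector $gv$ is the evaluation at $g\omega_0$. As $\F$ separates points, the stabilizer of $v$ is $E$. For $H\leq P$, the annihilator of $V_H$ consists of the functions in $\F$ that are constant on $H\omega_0$. By $(*)$ the annihilators of $V_A$ and $V_C$ together span $\F$, so $V_A\cap V_C=0$. The annihilator of $V_P$ consists of the constants.
\end{IEEEproof}

\begin{definition}[Cohn and Umans \cite{CU}]
Subgroups $A,C,E$ of $P$ have the \emph{triple product property} if $ace=1$, with $a\in A$, $c\in C$ and $e\in E$, forces $a=c=e=1$.
\end{definition}

\begin{proposition}\label{prop:tpp}
Let $A,C,E\leq P$ have the triple product property, and let $p$ be any prime. Then the wreath product $\f_p^{P/E}\rtimes P$ has four subgroups with Ingleton ratio \eqref{eq:double}.
\end{proposition}
\begin{IEEEproof}
The pairwise intersections of $A,C,E$ are trivial. Let $\Omega=P/E$ and $\omega_0=E$. If $a\omega_0=c\omega_0$, then $a^{-1}ce=1$ for some $e\in E$, and so $a=c=1$. Thus $A\omega_0\cap C\omega_0=\{\omega_0\}$. Take $\F=\f_p^\Omega$, which is isomorphic to its dual as a $P$-module. Property $(*)$ holds with $f'$ equal to $f-f(\omega_0)$ on $A\omega_0$ and to $0$ elsewhere.
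\end{IEEEproof}

\subsection{A Family of $p$-Groups}
\label{subsec:family}

Let $T$ be a group of order $n$, acting on $\f_p^T$ by $t\delta_s=\delta_{ts}$. In $P=\f_p^T\rtimes T$ consider the subgroups
\[ A=T,\qquad C=\{u\in\f_p^T:u(1)=0\},\qquad E=\{(\delta_1-\delta_t,t):t\in T\}. \]
An element $ce=(u+\delta_1-\delta_t,t)$ lies in $A$ only if $u=\delta_t-\delta_1$. Since $u(1)=0$, this forces $t=1$ and $u=0$. So the triple product property holds. The orders are $|P|=np^n$, $|A|=|E|=n$ and $|C|=p^{n-1}$, and \eqref{eq:double} equals $n/p^2$. We have proved the following.

\begin{proposition}\label{prop:wreath}
For every prime $p$ and every group $T$ of order $n>p^2$, the iterated wreath product $\f_p^{P/E}\rtimes(\f_p^T\rtimes T)$ violates Ingleton, with ratio $n/p^2$.
\end{proposition}

If $T$ has order $p^3$, this is a $p$-group with Ingleton ratio $p$. For odd $p$ it has odd order. This answers the first two questions of Section~\ref{section:intro}.

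\subsection{A Violation of Order $2^{38}$}

Quadratic functions are already enough for $(*)$, and they give much smaller groups. Let $p=2$ and $|T|=8$. Let $M$ and $\Omega$ be the sets of vectors of even and of odd weight in $\f_2^T$, respectively. The group $P=M\rtimes T$, of order $2^{10}$, acts transitively on $\Omega$ by $(u,t)\omega=u+t\omega$. Put
\[ \omega_0=\delta_1,\qquad A=T,\qquad C=\{u\in M:u(1)=0\}. \]
The stabilizer of $\omega_0$ is the subgroup $E$ of Section~\ref{subsec:family}, and $A,C,E$ have trivial pairwise intersections.

Let $\F$ consist of the polynomial functions of degree at most $2$ on the $7$-dimensional affine space $\Omega$. It is $P$-invariant and has dimension $1+7+21=29$. We have $A\omega_0=\{\delta_t:t\in T\}$, and $\omega(1)=1$ for all $\omega\in C\omega_0$. So $(*)$ holds with
\[ f'(\omega)=\big(1-\omega(1)\big)\sum_{t\neq1}\big(f(\delta_t)-f(\delta_1)\big)\,\omega(t). \]
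By Lemma~\ref{lem:functions} we obtain a group of order $2^{28}\cdot2^{10}=2^{38}$, in which
\[ |G_1|=|G_2|=2^{10},\qquad |G_{12}|=|G_{13}|=|G_{23}|=2^3,\qquad |G_{14}|=|G_{24}|=2^6, \]
and $G_{34}=G_{123}=G_{124}=1$. The left-hand side of \eqref{eq:Ingleton} is $2^{20}$ and the right-hand side is $2^{21}$.

\section{Violations of Small Nilpotency Class}
\label{section:class}

We now prove part 1) of Theorem~\ref{thm:main}. The function $\delta_1$ is replaced by a form of low degree with no nontrivial zero, and $\F$ is cut down to the functions of low degree.

\subsection{The Group $P$}

Fix $m\geq3$ and let $T=\f_p^m$. Choose a basis $\theta_1,\dots,\theta_m$ of $\f_{p^m}$ over $\f_p$, and define the norm form
\[ \nu=\prod_{j=0}^{m-1}\lambda_j\in\f_p[z_1,\dots,z_m],\qquad \lambda_j=\sum_{i=1}^m\theta_i^{p^j}z_i. \]
The linear forms $\lambda_j$ are linearly independent, and none of them vanishes at a nonzero $t\in T$. In particular $\nu(t)\neq0$ for $t\neq0$. Let $T$ act on polynomials by $(t\omega)(z)=\omega(z+t)$. The homogeneous part of degree $m-1$ of $t\nu$ is
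\begin{equation}\label{eq:derivative}
\sum_j\lambda_j(t)\prod_{i\neq j}\lambda_i.
\end{equation}
It depends linearly on $t$ and is nonzero for $t\neq0$.

Let $M$ be the space of polynomials in $\f_p[z_1,\dots,z_m]$ of degree at most $m-1$, and let $P=M\rtimes T$. For $j\geq1$ the group $\gamma_{j+1}(P)$ consists of polynomials of degree at most $m-1-j$, so $P$ has class at most $m$. It acts transitively on $\Omega=\nu+M$ by $(u,t)\omega=u+t\omega$. Put
\[ \omega_0=\nu,\qquad A=T,\qquad C=\{u\in M:u(0)=0\}. \]
The stabilizer of $\omega_0$ is $E=\{(\nu-t\nu,t):t\in T\}$. Clearly $A\cap C=C\cap E=1$, and $A\cap E=1$ by \eqref{eq:derivative}. Since $|A|=|E|=p^m$ and $|A||C|=|P|/p$, the ratio \eqref{eq:double} equals $p^{m-2}$.

\subsection{The Space $\F$}

Let $I$ be the augmentation ideal of the group algebra $\f_pP$. For $j\geq-1$, let $\F_j$ be the space of functions on $\Omega$ that are annihilated by $I^{j+1}$. Thus $\F_{-1}=0$, the space $\F_0$ consists of the constants, and for $j\geq0$ we have $f\in\F_j$ iff $(g-1)f\in\F_{j-1}$ for all $g\in P$. The identity
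\[ (g-1)(ff')=\big((g-1)f\big)f'+f\big((g-1)f'\big)+\big((g-1)f\big)\big((g-1)f'\big) \]
gives, by induction on $i+j$,
\begin{equation}\label{eq:product}
\F_i\F_j\subseteq\F_{i+j}.
\end{equation}

Regard the coefficients of $\omega$ as functions on $\Omega$. Those of degree $m$ are constant. For $g\in P$, a coefficient of degree $m-j$ of $g\omega-\omega$ is an affine function of the coefficients of $\omega$ of degree greater than $m-j$. By induction, the coefficients of degree $m-j$ lie in $\F_j$. We use two cases of this.
\begin{itemize}
\item The function $f_0(\omega)=\omega(0)$ lies in $\F_m$. It vanishes on $C\omega_0$, and $f_0(t\nu)=\nu(t)$.
\item By \eqref{eq:derivative}, there are linear combinations $x_1,\dots,x_m\in\F_1$ of the coefficients of degree $m-1$ such that $x_i(t\nu)=t_i$ for all $t\in T$.
\end{itemize}

Let $\F=\F_{mp-1}$. It is $P$-invariant and contains all the coefficient functions, so it separates points. To check $(*)$, let $f\in\F$. Choose a polynomial $b$ in $m$ variables with
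\[ b(t)=\frac{f(t\nu)-f(\nu)}{\nu(t)}\qquad\text{for all } t\in T\setminus\{0\}. \]
We may take $b$ of degree at most $p-1$ in each variable. After subtracting a multiple of $\prod_i(1-t_i^{p-1})$, which vanishes on $T\setminus\{0\}$, we may also assume that $\deg b\leq m(p-1)-1$. By \eqref{eq:product},
\[ f'=f_0\cdot b(x_1,\dots,x_m)\in\F_{m+m(p-1)-1}=\F. \]
This function vanishes on $C\omega_0$, and $f'(t\nu)=f(t\nu)-f(\nu)$ for all $t\in T$, including $t=0$. So $(*)$ holds.

\subsection{The Class of $G$}

By Lemmas~\ref{lem:double} and \ref{lem:functions}, the $p$-group $G=V_P\rtimes P$ with $V=\F^*$ has four subgroups with ratio $p^{m-2}$. As $V_P$, $M$ and $T$ are abelian, its derived length is at most $3$.

From $I^{mp}\F=0$ we get $I^{mp}V=0$. Since $V_P=Iv$, it follows that $I^{mp-1}V_P=0$. We have $g-1\in I^j$ for all $g\in\gamma_j(P)$, so induction on $j$ gives
\[ \gamma_j(G)\leq I^{j-1}V_P\rtimes\gamma_j(P). \]
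Hence $\gamma_{mp}(G)=1$, and part 1) of Theorem~\ref{thm:main} is proved.

\section{Groups of Class at Most $p$}
\label{section:classp}

In this section we prove Condition~\ref{cond:class}, which is part 2) of Theorem~\ref{thm:main}. The starting point is that for $a\in G_{13}$, $b\in G_{23}$, $c\in G_{14}$, $d\in G_{24}$ and $e\in G_{12}$,
\begin{equation}\label{eq:system}
c^{-1}a=e=db^{-1}\quad\Longrightarrow\quad ab=cd\in G_{34}.
\end{equation}
If the system on the left has at least the expected number of solutions, then \eqref{eq:Ingleton} follows. Over a finite field a system of equations may have too few solutions, and this is what the norm form achieves in Section~\ref{section:class}. Over an algebraically closed field, a nonempty solution set has at least the expected dimension. We therefore extend scalars in a way that respects the five intersections on the right-hand side of \eqref{eq:Ingleton}.

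\subsection{Preliminaries}

Let $\Ow$ be the ring of Witt vectors over $\overline{\f}_p$. It is flat over $\z_p$. Its Frobenius automorphism $\varphi$ fixes $\z_p$ and satisfies $\varphi(\lambda)\equiv\lambda^p\pmod p$. All tensor products are over $\z_p$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] Let $\log(e^xe^y)=\sum_{n\geq1}H_n(x,y)$ be the Baker--Campbell--Hausdorff series, with $H_n$ homogeneous of degree $n$. Then $H_1,\dots,H_{p-1}$ and $pH_p$ are $\z_{(p)}$-linear combinations of Lie monomials \cite[Ch.~II, \S8]{Bourbaki}.
\item[(F2)] (Lazard correspondence \cite{Lazard,Khukhro}.) A Lie $\z_p$-algebra of class less than $p$ is a group under $x\circ y=\sum_{n<p}H_n(x,y)$. Its subalgebras are exactly the subgroups closed under multiplication by $\z_p$. Among these, normal subgroups correspond to ideals, and an ideal has the same cosets for $+$ and for $\circ$.
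\item[(F3)] For a finite $\z_p$-module $Y$, Witt coordinates identify $Y\otimes\Ow$ with an affine space over $\overline{\f}_p$ of dimension $\log_p|Y|$, whose set of $\f_p$-points is $Y$. Addition, $1\otimes\varphi$, and the maps induced by linear or bilinear maps of finite modules are morphisms defined over $\f_p$ \cite{Greenberg}.
\item[(F4)] A connected unipotent algebraic group defined over $\f_p$ is isomorphic over $\f_p$ to an affine space \cite[\S15]{Borel}. Hence a closed subgroup $\bY$ of $(Y\otimes\Ow,+)$ that is defined over $\f_p$ has at least $p^{\dim\bY}$ points over $\f_p$.
\end{enumerate}
We call $12$, $13$, $14$, $23$ and $24$ the \emph{five pairs}.

\subsection{Lifting to Characteristic Zero}

Suppose that $G$ has the least order among the $p$-groups of class at most $p$ that violate Ingleton, and that $r(G_1,G_2,G_3,G_4)>1$. By Lemma~\ref{lem:central},
\begin{equation}\label{eq:corefree}
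G_i\cap Z(G)=1,\qquad 1\leq i\leq4.
\end{equation}

Let $\g=\g_1\oplus\dots\oplus\g_p$ be the free nilpotent Lie algebra of class $p$ over $\mathbb{Q}_p$ on $|G|$ generators, and put $\zz=\g_p$. It is a group under $x*y=\sum_{n\leq p}H_n(x,y)$. The closed subgroup $\Gamma$ generated by the free generators is a free nilpotent pro-$p$ group of class $p$, so it maps onto $G$. Let $\Gamma_0$ be the kernel and $\Gamma_i$ the preimage of $G_i$. By \eqref{eq:corefree}, the $\z_p$-module $Z_0=\Gamma_0\cap\zz$ equals $\Gamma_i\cap\zz$ for every $i$.

The quotient $\g/Z_0$ is both a group and a Lie $\z_p$-algebra, and $Q=\zz/Z_0$ is a divisible central submodule of it. Write $\bar x$ for the component of $x$ in $\g_1$, and put $\Lambda(v,w)=H_p(v,w)+Z_0\in Q$ for $v,w\in\g_1$. Then in $\g/Z_0$ we have
\begin{equation}\label{eq:star}
x*y=x\circ y+\Lambda(\bar x,\bar y).
\end{equation}

For $1\leq i\leq4$ let $L_i=(\Gamma_i+\zz)/Z_0$, and let $V_i$ be the projection of $\Gamma_i$ to $\g_1$, which is a free $\z_p$-module of finite rank. By (F2) applied to $\g/\zz$, the set $L_i$ is a Lie subalgebra. A $p$-fold bracket in $\g$ depends only on the components in $\g_1$, and equals the corresponding group commutator. Therefore
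\begin{equation}\label{eq:brackets}
\text{every $p$-fold bracket of elements of $V_i$ lies in $\Gamma_i\cap\zz=Z_0$.}
\end{equation}
So $L_i$ has class less than $p$, and $(L_i,\circ)$ is a group.

\subsection{Removing the Term of Degree $p$}

\begin{definition}
Let $U$ be a submodule of some $V_i$. A map $\pi:U\to Q$ is \emph{admissible} if $\pi(\lambda v)=\lambda\pi(v)$ for all $\lambda\in\z_p$ and $v\in U$, and
\begin{equation}\label{eq:admissible}
\pi(v+w)=\pi(v)+\pi(w)+\Lambda(v,w)\qquad\text{for all } v,w\in U.
\end{equation}
\end{definition}

The next lemma is analogous to Jacobson's extension theorem for the $p$-map of a restricted Lie algebra \cite[Ch.~V, \S7]{Jacobson}. It is proved in the Appendix.

\begin{lemma}\label{lem:admissible}
Every such $U$ has an admissible map. Each admissible map $\pi$ has a unique extension $\widetilde\pi:U\otimes\Ow\to Q\otimes\Ow$ that satisfies \eqref{eq:admissible} on $U\otimes\Ow$ and satisfies $\widetilde\pi(v\otimes\lambda)=\pi(v)\otimes\varphi(\lambda)$.
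\end{lemma}

The admissible maps on $U$ form a coset of $\mathrm{Hom}_{\z_p}(U,Q)$. As $Q$ is divisible, a linear map into $Q$ extends from any submodule. Using this, we choose admissible maps $\pi_i$ on $V_i$ such that
\begin{equation}\label{eq:agree}
\pi_i=\pi_j\ \text{ on } V_i\cap V_j\qquad\text{for each of the five pairs } ij.
\end{equation}
Choose $\pi_1$ arbitrarily, and correct an arbitrary choice of $\pi_2$ by a linear map so that it agrees with $\pi_1$ on $V_1\cap V_2$. For $i=3,4$, start with any admissible map $\pi$ on $V_i$. The linear maps $\pi_1-\pi$ on $V_1\cap V_i$ and $\pi_2-\pi$ on $V_2\cap V_i$ agree on $V_1\cap V_2\cap V_i$. So they have a common linear extension to $V_i$, and adding it to $\pi$ gives $\pi_i$. We do not require $\pi_3$ and $\pi_4$ to agree.

By \eqref{eq:star} and \eqref{eq:admissible}, the map
\[ \sigma_i(x)=x+\pi_i(\bar x) \]
is an isomorphism from $(L_i,\circ)$ to $(L_i,*)$, and it commutes with multiplication by $\z_p$. Put
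\[ M_i=\sigma_i^{-1}(\Gamma_i/Z_0),\qquad M_0=\sigma_i^{-1}(\Gamma_0/Z_0). \]
By \eqref{eq:agree}, $M_0$ does not depend on $i$. By (F2), $M_i$ is a Lie subalgebra and $M_0$ is an ideal of it. As $\Gamma_i\cap\zz=Z_0$, we have $L_i=M_i\oplus Q$.

Let $\alpha$ be a singleton, one of the five pairs, or one of $123$ and $124$, and put $M_\alpha=\bigcap_{i\in\alpha}M_i$. By \eqref{eq:agree} the maps $\sigma_i$, $i\in\alpha$, agree on $\bigcap_{i\in\alpha}L_i$. Hence
\begin{equation}\label{eq:orders}
|M_\alpha/M_0|=|G_\alpha|.
\end{equation}

\subsection{Extension of Scalars}

Write $n_\alpha=\log_p|G_\alpha|$. For $\alpha$ as in \eqref{eq:orders}, let $\bG_\alpha=(M_\alpha/M_0)\otimes\Ow$ with the group law $\circ$. By (F3) it is an irreducible algebraic group of dimension $n_\alpha$. By flatness, $\bG_{13}\cap\bG_{23}=\bG_{123}$ in $\bG_3$, and $\bG_{14}\cap\bG_{24}=\bG_{124}$ in $\bG_4$.

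Formula \eqref{eq:star} remains valid in the group $(\g\otimes\Ow)/(Z_0\otimes\Ow)$. So $\widetilde\sigma_i(x)=x+\widetilde\pi_i(\bar x)$ is an isomorphism from $(L_i\otimes\Ow,\circ)$ to $(L_i\otimes\Ow,*)$. By the uniqueness in Lemma~\ref{lem:admissible}, $\widetilde\sigma_i=\widetilde\sigma_j$ on $(L_i\cap L_j)\otimes\Ow$ for the five pairs. Put
\[ \widetilde\Gamma_i=\widetilde\sigma_i(M_i\otimes\Ow),\qquad \widetilde\Gamma_0=\widetilde\sigma_i(M_0\otimes\Ow). \]
The group $\widetilde\Gamma_0$ does not depend on $i$ and is normal in each $\widetilde\Gamma_i$. It is thus normal in the group $\widetilde\Gamma$ generated by $\widetilde\Gamma_1,\dots,\widetilde\Gamma_4$. We obtain injective homomorphisms of abstract groups
\[ \iota_i:\bG_i\to\widetilde\Gamma/\widetilde\Gamma_0,\qquad\text{with $\iota_i=\iota_j$ on $\bG_{ij}$ for the five pairs.} \]

\begin{lemma}\label{lem:dimension}
The set $\bY=\{x\in\bG_3:\iota_3(x)\in\iota_4(\bG_4)\}$ is constructible and has dimension at most $n_{34}$.
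\end{lemma}
\begin{IEEEproof}
Put $Y=M_3\cap L_4$. Let $\ell:Y\to Q$ be the restriction of the projection $L_4=M_4\oplus Q\to Q$, and let $o(x)=\pi_3(\bar x)-\pi_4(\bar x)$. Both $\ell$ and $o$ are linear and vanish on $M_0$. So they take values in a finite submodule $Q'$ of $Q$. By Lemma~\ref{lem:admissible}, the map $x\mapsto\widetilde\pi_3(\bar x)-\widetilde\pi_4(\bar x)$ on $Y\otimes\Ow$ is $o\otimes\varphi$.

Let $x\in M_3\otimes\Ow$. Then $\widetilde\sigma_3(x)\in\widetilde\Gamma_4$ iff $x\in Y\otimes\Ow$ and
\[ \widetilde\sigma_4^{-1}\widetilde\sigma_3(x)=x+(o\otimes\varphi)(x)\in M_4\otimes\Ow. \]
Thus $\bY$ is the image in $\bG_3$ of the kernel of the additive map
\[ \ell\otimes1+o\otimes\varphi:\ (Y/M_0)\otimes\Ow\to Q'\otimes\Ow. \]
By (F3) this kernel is a closed subgroup defined over $\f_p$. Its $\f_p$-points are the $x\in Y/M_0$ with $\ell(x)+o(x)=0$. By the same calculation over $\z_p$, these are the classes of the $x\in M_3$ with $\sigma_3(x)\in\Gamma_4/Z_0$, and there are $|G_{34}|$ of them. The lemma now follows from (F4).
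\end{IEEEproof}

\begin{IEEEproof}[Proof of Condition~\ref{cond:class}]
Let $S$ be the fiber over the identity of the morphism
\[ \bG_{13}\times\bG_{23}\times\bG_{14}\times\bG_{24}\times\bG_{12}\to\bG_1\times\bG_2, \]
\[ (a,b,c,d,e)\mapsto(c^{-1}\circ a\circ e^{-1},\ d\circ b^{-1}\circ e^{-1}). \]
The domain is irreducible and $S$ is nonempty. By the theorem on the dimension of fibers,
\[ \dim S\geq n_{12}+n_{13}+n_{14}+n_{23}+n_{24}-n_1-n_2. \]
For a point of $S$, the calculation \eqref{eq:system} in $\widetilde\Gamma/\widetilde\Gamma_0$ gives $\iota_3(a\circ b)=\iota_4(c\circ d)$. So the morphism $(a,b,c,d,e)\mapsto a\circ b$ maps $S$ into $\bY$.

On a fiber of this morphism, $a\circ b$ is fixed, and so is $c\circ d$ because $\iota_4$ is injective. Hence $(a,b)$ varies only by an element of $\bG_{123}$, the pair $(c,d)$ varies only by an element of $\bG_{124}$, and $e$ is determined by $a$ and $c$. Together with Lemma~\ref{lem:dimension}, this gives
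\[ \dim S\leq n_{34}+n_{123}+n_{124}. \]
The two bounds on $\dim S$ imply \eqref{eq:Ingleton}, contrary to the choice of the $G_i$. This completes the proof of Theorem~\ref{thm:main}.
\end{IEEEproof}

\section{Conclusion}
\label{section:conclusion}

We have shown that the Ingleton inequality fails in finite $p$-groups for every prime $p$, and hence in nilpotent groups and in groups of odd order. The nilpotency class needed for a violation grows linearly with $p$: class $p$ is never enough, and class $3p-1$ always is.

We have not determined the exact value of $c(p)$, even for $p=2$, where Theorem~\ref{thm:main} leaves the values $3$, $4$ and $5$. Nor do we know whether a metabelian $p$-group can violate Ingleton. The order of the smallest nilpotent violation is also unknown; it is at least $2^{10}$ by \cite{Craven} and at most $2^{38}$ by Section~\ref{section:wreath}.

Finally, one may ask whether the theorem of Chan and Yeung holds with nilpotent groups alone. Without taking closures, these groups give strictly less than all finite groups. Indeed, the factorizations in Condition~\ref{cond:fact} say that $I(X_1;X_2|X_3)=I(X_1;X_2|X_4)=0$, and if a sum of entropy vectors has this property then so does every summand. So the violating vectors of $PGL(2,q)$ in \cite{MTH} are not nonnegative combinations of vectors from nilpotent groups. Whether they are limits of such combinations remains open.

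\appendix[Proof of Lemma~\ref{lem:admissible}]

We first record four properties of $\Lambda$ on $U\otimes\Ow$, where it takes values in $Q\otimes\Ow$. By \eqref{eq:brackets} and multilinearity, any $\z_{(p)}$-linear combination of Lie monomials of degree $p$, evaluated on $U\otimes\Ow$, vanishes modulo $Z_0\otimes\Ow$.
\begin{enumerate}
\item[i)] $p\Lambda=0$, by (F1).
\item[ii)] $\Lambda(v,w)=\Lambda(w,v)$. This follows from $H_p(y,x)=(-1)^{p+1}H_p(x,y)$, together with i) when $p=2$.
\item[iii)] $\Lambda(u,v)+\Lambda(u+v,w)=\Lambda(v,w)+\Lambda(u,v+w)$. To see this, compare the terms of degree $p$ in $(u*v)*w=u*(v*w)$. All terms other than these four involve only $H_1,\dots,H_{p-1}$, so by (F1) they vanish modulo $Z_0\otimes\Ow$.
\item[iv)] $\Lambda(\lambda v,\mu v)=0$ for $\lambda,\mu\in\Ow$, and $\Lambda(\lambda v,\lambda w)=\lambda^p\Lambda(v,w)=\varphi(\lambda)\Lambda(v,w)$. The last equality uses i).
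\end{enumerate}
By ii)--iv), the rule
\[ (v,q)+(w,q')=\big(v+w,\ q+q'+\Lambda(v,w)\big) \]
makes $(U\otimes\Ow)\times(Q\otimes\Ow)$ an abelian group. A map $\widetilde\pi$ satisfies \eqref{eq:admissible} iff $v\mapsto(v,\widetilde\pi(v))$ is a homomorphism into this group.

Choose a basis $e_1,\dots,e_s$ of $U$ and arbitrary elements $q_1,\dots,q_s\in Q$. By iv), each map $\lambda\mapsto(\lambda e_j,\varphi(\lambda)q_j)$ is a homomorphism. Adding these $s$ maps shows that
\[ \widetilde\pi\Big(\sum_j\lambda_je_j\Big)=\sum_j\varphi(\lambda_j)q_j+\sum_{j=2}^s\Lambda\big(\lambda_1e_1+\dots+\lambda_{j-1}e_{j-1},\ \lambda_je_j\big) \]
satisfies \eqref{eq:admissible}. By iv) again, $\widetilde\pi(\lambda v)=\varphi(\lambda)\widetilde\pi(v)$ for all $\lambda\in\Ow$ and $v\in U\otimes\Ow$. The restriction of $\widetilde\pi$ to $U$ takes values in $Q$, and is an admissible map sending $e_j$ to $q_j$. This proves existence.

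An admissible map $\pi$ is determined by its values on the basis, so the choice $q_j=\pi(e_j)$ gives the required extension of $\pi$. The extension is unique because the elements $v\otimes\lambda$ generate $U\otimes\Ow$ additively.

\begin{thebibliography}{99}

\bibitem{CY} T.~H. Chan and R.~W. Yeung, ``On a relation between information inequalities and group theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~7, pp.~1992--1995, 2002.

\bibitem{Ingleton} A.~W. Ingleton, ``Representation of matroids,'' in \emph{Combinatorial Mathematics and its Applications}, D.~J.~A. Welsh, Ed. London: Academic Press, 1971, pp.~149--167.

\bibitem{MTH} W.~Mao, M.~Thill, and B.~Hassibi, ``On the Ingleton-violations in finite groups,'' arXiv:1202.5599, 2012.

\bibitem{Chan} T.~H. Chan, ``Group characterizable entropy functions,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007; arXiv:cs/0702064.

\bibitem{BN} N.~Boston and T.-T. Nan, ``Violations of the Ingleton inequality and revising the four-atom conjecture,'' \emph{Kybernetika}, vol.~56, no.~5, pp.~916--933, 2020.

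\bibitem{Craven} D.~A. Craven, ``The Ingleton inequality holds for metacyclic groups and fails for supersoluble groups,'' arXiv:2505.22565, 2025.

\bibitem{SO} R.~Stancu and F.~Oggier, ``Finite nilpotent and metacyclic groups never violate the Ingleton inequality,'' in \emph{Proc. Int. Symp. Network Coding}, 2012.

\bibitem{Paajanen} P.~Paajanen, ``Finite $p$-groups, entropy vectors and the Ingleton inequality for nilpotent groups,'' arXiv:1308.2069, 2013.

\bibitem{CU} H.~Cohn and C.~Umans, ``A group-theoretic approach to fast matrix multiplication,'' in \emph{Proc. 44th IEEE Symp. Foundations of Computer Science}, 2003, pp.~438--449.

\bibitem{Bourbaki} N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}. Berlin: Springer, 1989.

\bibitem{Lazard} M.~Lazard, ``Sur les groupes nilpotents et les anneaux de Lie,'' \emph{Ann. Sci. \'Ecole Norm. Sup.}, vol.~71, pp.~101--190, 1954.

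\bibitem{Khukhro} E.~I. Khukhro, \emph{$p$-Automorphisms of Finite $p$-Groups}. Cambridge: Cambridge Univ. Press, 1998.

\bibitem{Greenberg} M.~J. Greenberg, ``Schemata over local rings,'' \emph{Ann. of Math.}, vol.~73, pp.~624--648, 1961.

\bibitem{Borel} A.~Borel, \emph{Linear Algebraic Groups}, 2nd~ed. New York: Springer, 1991.

\bibitem{Jacobson} N.~Jacobson, \emph{Lie Algebras}. New York: Interscience, 1962.

\end{thebibliography}

\end{document}
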